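\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\sW}{\mathsf W}
\newcommand{\sM}{\mathsf M}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\Gv}{G_{\mathbf v}}
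\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title{Reverse Hikita conjecture for ADE quiver gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a pair of dual symplectic resolutions, Hikita's conjecture describes the cohomology of each member by means of the other. For quiver gauge theories, the half that computes the cohomology of the quiver variety is known. We prove the other half for ADE quivers with minuscule framing: the cohomology ring of a resolved affine Grassmannian slice is the ring of functions on the schematic torus fixed locus of the affine quiver variety. We also prove the equivariant and quantized forms of this statement, a K-theoretic form involving multiplicative quiver varieties, and the quantum Hikita conjecture of Kamnitzer--McBreen--Proudfoot in this direction. The main step turns the fixed locus into a family of line bundles on the regular nilpotent orbit.
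\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic duality \cite{BLPW} pairs the Higgs branch of a gauge theory with its Coulomb branch. For an ADE quiver, the former is an affine Nakajima quiver variety $\fM$, and the latter is a slice $\cW=\cW^\la_\mu$ in the affine Grassmannian \cite{BFN}. We assume throughout that $\mu$ is dominant and that the framing is supported on minuscule vertices. Then there are symplectic resolutions $\wt\fM$ and $\wt\cW$. They carry Hamiltonian actions, with finitely many fixed points, of the framing torus $F$ and of a maximal torus $T$ of the adjoint group respectively.

\subsection{Reverse Hikita conjecture}
Hikita \cite{Hik} predicted that the cohomology of either resolution is the algebra of functions on the schematic fixed locus of the dual cone:
\begin{align}
H^*(\wt\fM)&\simeq\C[\cW^T],\label{eq:forward}\\
H^*(\wt\cW)&\simeq\C[\fM^F].\label{eq:reverse}
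\end{align}

The isomorphism \eqref{eq:forward} is by now well understood. The ADE case was treated in \cite{KTWWY}, and Dumanski and Krylov \cite{DK} proved its equivariant and K-theoretic versions, with restrictions in types $E_7$ and $E_8$. The equivariant version for all quivers is the main theorem of \cite{OAI}. See \cite{VV} for the non-symmetric case and \cite{DKK} for the quantum version.

We call \eqref{eq:reverse} the \emph{reverse Hikita conjecture}. In type A it is an instance of \eqref{eq:forward}, since slices and quiver varieties form the same class of spaces. In types D and E the two sides cannot be exchanged, and to our knowledge \eqref{eq:reverse} was open there even as an equality of dimensions.

We prove it together with Nakajima's refinement. Let $\fM_\ft$ be the deformation of $\fM$ over $\ft=\operatorname{Lie}T$, let $\cA$ be its quantization, and let $B^\nu(\cA)$ be the $B$-algebra for a generic cocharacter $\nu$ of $F$.

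\begin{thmx}[See Theorem~\ref{thm:homological}]\label{A}
There is an isomorphism of graded $\C[\ft][\hbar]$-algebras
\[
B^\nu(\cA)\simeq H^*_{T\times\C^\times}(\wt\cW).
\]
In particular, $\C[\fM_\ft^F]\simeq H^*_T(\wt\cW)$, and \eqref{eq:reverse} holds.
\end{thmx}

The variety $\wt\cW$ retracts onto a fiber of the convolution morphism. Thus Theorem~\ref{A} extends to types D and E the descriptions of the cohomology of Springer fibers and Spaltenstein varieties in \cite{DP,BO}. It also classifies the simple modules in category $\cO$ of the quantized quiver variety at every parameter, singular or not (Corollary~\ref{cor:O}).

\subsection{K-theoretic and quantum versions}
In \cite{DK}, the K-theory of $\wt\fM$ is matched with a multiplicative form of the Coulomb branch. In the reverse direction, the multiplicative object is the family $\fM^\times_T\to T$ of multiplicative quiver varieties \cite{CBS}.

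\begin{thmx}[See Theorem~\ref{thm:K}]\label{B}
There is an isomorphism of $\C[T]$-algebras
\[
\C[(\fM^\times_T)^F]\simeq K^T(\wt\cW)\otimes\C.
\]
\end{thmx}

Kamnitzer, McBreen and Proudfoot \cite{KMP} strengthened the conjecture by bringing in Gromov--Witten invariants. They proved the stronger statement for hypertoric varieties and Springer resolutions. We prove it for our pairs, in the reverse direction.

\begin{thmx}[See Theorem~\ref{thm:quantum}]\label{C}
The $D$-module of graded traces of $\cA$ is isomorphic to the specialized quantum $D$-module of $\wt\cW$, by an isomorphism that sends $1$ to $1$.
\end{thmx}

No equivariant parameter is inverted in any of the three theorems.

\subsection{Outlines of proofs}

\subsubsection{Proof outline of Theorem~\ref{A}}
The central point is the inequality
\[
\dim\C[\fM^F]\le\dim H^*(\wt\cW).
\]
Let $S$ be the Kleinian singularity attached to the quiver. The ADHM construction gives a family of reflexive modules on $S$ over $\fM$. Over $\fM^F$ it splits into modules of rank one.

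Now realize $S$ as the subregular slice in the nilpotent cone. We show that these modules extend to equivariant line bundles on the regular nilpotent orbit. The determinant of the ADHM complex controls the poles of their sections on the Springer resolution. This embeds $\C[\fM^F]^*$ in a space of equivariant sections on the Springer resolution, whose dimension is the required weight multiplicity.

The inequality forces $B^\nu(\cA)$ to be free over $\C[\ft][\hbar]$. It is then enough to compare the two algebras near general points of root hyperplanes, where both are generated in degree two.

\subsubsection{Proof outline of Theorems~\ref{B} and~\ref{C}}
Near a fixed point, $\fM_T^\times$ looks like an additive quiver variety for a root subsystem, so Theorem~\ref{A} gives flatness again.

For Theorem~\ref{C}, we use Danilenko's identification of the quantum connection of $\wt\cW$ with the Knizhnik--Zamolodchikov (KZ) connection. We identify the unit class with a Whittaker functional. A residue computation then shows that its pairings with flat sections are the characters of standard $\cA$-modules.

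\subsection{Relation to previous results}
The plan of bounding the special fiber and then arguing by flatness is that of Krylov--Shlykov \cite{KS}. Deducing the K-theoretic statement from homological statements for smaller theories follows \cite{DK}. The rank estimate for graded traces is from \cite{KMP}, and our comparison in codimension one is of Chang--Skjelbred type.

The complex used in Section~\ref{sec:bound} is due to Kronheimer--Nakajima \cite{KN}. Ishii \cite{Ish} related deformations of reflexive modules on $S$ to quiver varieties. The role of the regular nilpotent centralizer is suggested by Ginzburg's description of the cohomology of the affine Grassmannian \cite{Gin}. The new step is the passage from $\fM^F$ to the regular orbit.

\subsection{Further directions}
Minuscule framings are used in an essential way, because they give the modules of rank one. We do not treat other framings, although some of the corresponding slices also have symplectic resolutions. In particular, our results say nothing in type $E_8$. We also leave open the quantization of Theorem~\ref{B}.

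\subsection{Organization of the paper}
Section~\ref{sec:setup} introduces the two sides. The inequality above is Theorem~\ref{thm:bound}, proved in Section~\ref{sec:bound}. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~\ref{sec:hom}, \ref{sec:K} and~\ref{sec:quantum}.

\section{Quiver varieties and resolved slices}\label{sec:setup}

\subsection{Notation}\label{sec:notation}
Let $Q$ be an ADE quiver with vertex set $Q_0$, and let $\g$ be the corresponding simple Lie algebra, of rank $r$ and with Weyl group $\sW$. Let $G$ be the simply connected group, and let $T$ be a maximal torus of the adjoint group $G_{\rm ad}$. We identify $\ft$ with $\ft^*$ so that roots have square length $2$.

Fix minuscule weights $\la_a=\omega_{k_a}$, $1\le a\le N$, and a dominant weight
\[
\mu=\sum_a\la_a-\sum_i v_i\alpha_i,\qquad v_i\in\Z_{\ge0}.
\]
Recall that $\sW\la_a$ is the set of shortest vectors in its coset modulo the root lattice, and that its elements pair with every root to $0$ or $\pm1$. Let $L_a$ be the irreducible module of highest weight $\la_a$, and put $L=L_1\otimes\dots\otimes L_N$. Set
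\[
P=\Big\{p=(p_1,\dots,p_N): p_a\in\sW\la_a,\ \sum_a p_a=\mu\Big\},\qquad n=|P|=\dim L[\mu].
\]

Let $\Lambda=\C[\ft][\hbar]$, with generators in degree $2$, and write $x$ for the variable in $\ft$. For $p\in P$ put
\begin{equation}\label{eq:h}
y_a(p)=x+\hbar(p_1+\dots+p_{a-1}),\qquad h_a(p)=(y_a(p),p_a).
\end{equation}
Thus $h_a\in\Lambda^P$.

A \emph{wall} is a root hyperplane $\beta^\perp\subset\ft$, and a point is \emph{regular} if it lies on no wall. A point of $\beta^\perp$ is \emph{general} if, among roots and differences of two weights of some $L_a$, it is orthogonal only to multiples of $\beta$.

\subsection{The quiver side}\label{sec:quiver}
Let $V_i=\C^{v_i}$, $\Gv=\prod GL(V_i)$, and
\[
\mathbf N=\bigoplus_{i\to j}\Hom(V_i,V_j)\oplus\bigoplus_a\Hom(\C,V_{k_a}).
\]
The torus $F=(\C^\times)^N$ scales the framing lines, and $\varepsilon_1,\dots,\varepsilon_N$ is the standard basis of its characters.

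Consider the subscheme of $T^*\mathbf N\times\ft$ on which the moment map at each vertex $i$ is the scalar $\alpha_i(x)$. Its affine quotient by $\Gv$ is $\fM_\ft$, and the fiber over $0$ is $\fM$. Functions on $\fM_\ft$ are generated over $\C[\ft]$ by traces of cycles and by paths between framing lines \cite{LP}. These have weights $0$ and $\varepsilon_a-\varepsilon_b$. Fix a cocharacter $\nu$ of $F$ with $\nu_1<\dots<\nu_N$. It has the same schematic fixed locus as $F$.

A generic stability condition gives a smooth family $\wt\fM_\ft\to\ft$. Its $F$-fixed locus is a union of products of quiver varieties with one framing line \cite[Lemma~3.2]{Nak}. It therefore consists of $n$ sections, indexed by $P$. For $a\ne b$, the tangent weight $\varepsilon_a-\varepsilon_b$ occurs at $p$ with multiplicity
\begin{equation}\label{eq:m}
m_{ab}(p)=(\la_a,\la_b)-(p_a,p_b).
\end{equation}
Over a regular $x$, the map $\wt\fM_\ft\to\fM_\ft$ is an isomorphism.

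Let $\mathcal D$ be the homogenized Weyl algebra of $T^*\mathbf N$, and let $\Phi$ be the symmetrized quadratic moment map for $\Gv\times F$, so that $[\Phi(\xi),f]=\hbar\,\xi\cdot f$. The algebra $\cA$ is the quantum Hamiltonian reduction of $\mathcal D\otimes\C[\ft]$ by $\Gv$ with respect to the relations
\[
\Phi(\xi)=\sum_i\alpha_i(x+\hbar\mu/2)\tr\xi_i .
\]
It satisfies $\cA/\hbar\cA=\C[\fM_\ft]$. Writing $\cA_m$ for its $\nu$-weight spaces, we set
\[
B^\nu(\cA)=\cA_0\Big/\sum_{m>0}\cA_{-m}\cA_m .
\]
Modulo $\hbar$, this is $\C[\fM^F_\ft]$.

\subsection{The Coulomb side}
Let $\mathrm{Gr}=G_{\rm ad}((\varpi))/G_{\rm ad}[[\varpi]]$. The convolution variety
\[
Y=\mathrm{Gr}^{\la_1}\wt\times\cdots\wt\times\mathrm{Gr}^{\la_N}
\]
is an iterated bundle of partial flag varieties. The resolved slice $\wt\cW\subset Y$ is the preimage of the orbit of $\varpi^\mu$ under $\ker(G_{\rm ad}[\varpi^{-1}]\to G_{\rm ad})$. It is a conical symplectic resolution \cite{KWWY}, and loop rotation contracts it onto the fiber over $\varpi^\mu$.

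The $T$-fixed points of $\wt\cW$ are the chains $(\varpi^{p_1+\dots+p_a})_a$ with $p\in P$. We let $\hbar$ be the weight of $\varpi$. The tangent weights of $Y$ at $p$ are then $\beta(y_a(p))$, for all $a$ and all roots $\beta$ with $(\beta,p_a)=1$. Put $H=H^*_{T\times\C^\times}(\wt\cW)$.

\begin{prop}\label{prop:H}
\begin{enumerate}
\item[(a)] $H$ is free of rank $n$ over $\Lambda$, and restriction to fixed points embeds it in $\Lambda^P$.
\item[(b)] The image is generated over $\Lambda$ by the elements $p\mapsto f(y_a(p),p_a)$, where $1\le a\le N$ and $f\in\C[\ft\times\sW\la_a]^\sW$. In particular, it contains the divisor classes $h_a$.
\item[(c)] The fiber of $H$ at $(x,0)$ is $\C^P$ for regular $x$. It is generated by the $h_a$ if $x$ is a general point of a wall.
\end{enumerate}
\end{prop}

\begin{proof}
The smooth variety $\wt\cW$ contracts onto a projective variety and has isolated fixed points. So its cohomology is even and pure, and (a) is the localization theorem.

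The preimage in $Y$ of the big cell through $\varpi^\mu$ is an open subset isomorphic to the product of $\wt\cW$ and an affine space. By purity, $H^*(Y)\to H^*(\wt\cW)$ is onto. Now (b) follows from the Leray--Hirsch theorem for $Y$ and Nakayama's lemma.

The fiber in (c) is $H^*(\wt\cW^x)$, and it is a quotient of $H^*(Y^x)$. For regular $x$ we have $\wt\cW^x=P$. For a general point of a wall, the components of $Y^x$ are iterated $\mathbb P^1$-bundles. The values $(x,p_a)$ separate these components, and the $h_a$ generate the cohomology of each.
\end{proof}

\section{Schematic fixed points and the regular nilpotent orbit}\label{sec:bound}

This section is devoted to the following estimate.

\begin{thm}\label{thm:bound}
We have $\dim\C[\fM^F]\le n$.
\end{thm}

\subsection{Kleinian singularities}
Let $\Gamma\subset SL_2$ be the finite group whose nontrivial irreducible representations $\rho_i$ are indexed by $Q_0$ under the McKay correspondence. The vertex $i$ is minuscule exactly when $\dim\rho_i=1$. Put
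\[
R=\C[u_1,u_2]^\Gamma,\quad S=\Spec R,\quad U=S\setminus\{0\},\quad M_i=(\rho_i\otimes\C[u_1,u_2])^\Gamma,
\]
and let $\pi\colon\wt S\to S$ be the minimal resolution.

Let $\cN\subset\g$ be the nilpotent cone, $\cN_\reg$ its regular orbit, and $\wt\cN$ the Springer resolution. We normalize the line bundles $\cO(\gamma)$ on $\wt\cN$ so that, for dominant $\gamma$, their sections on the flag variety form the module of highest weight $\gamma$. We use three known facts.

\begin{enumerate}
\item[(F1)] \cite{GSV,AV} The sheaf $\mathcal R_i=\pi^*M_i/\text{torsion}$ is locally free. The exceptional curves $E_j$ can be labelled so that $\deg\mathcal R_i|_{E_j}=\delta_{ij}$. A line bundle on $\wt S$ is determined by its degrees on the $E_j$.
\item[(F2)] \cite{Slo} The surface $S$ is the schematic intersection of $\cN$ with a subregular Slodowy slice, $U=S\cap\cN_\reg$, and $\wt S$ is the preimage of $S$ in $\wt\cN$. We may arrange that $\cO(\gamma)$ has degree $(\gamma,\alpha_i)$ on $E_i$. The action map $G\times S\to\cN$ is smooth, and its image is the union $\cN'$ of the regular and subregular orbits.
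\item[(F3)] \cite{Bro} If $(\gamma,\beta)\ge-1$ for all positive roots $\beta$, then $H^{>0}(\wt\cN,\cO(\gamma))=0$. For dominant $\gamma$, we have $\dim\Hom_G(L,H^0(\wt\cN,\cO(\gamma)))=\dim L[\gamma]$.
\end{enumerate}

Fix a nonzero finite-dimensional graded quotient $A$ of $\C[\fM^F]$, with maximal ideal $\fm$. It suffices to prove $\dim A\le n$. Deformations over $A$ of a line bundle on $U$ are classified by $H^1(U,\cO)\otimes\fm$, by taking logarithms of transition functions.

\subsection{Reflexive modules over the fixed locus}
Put $V=\bigoplus V_i\otimes\rho_i$ and $W=\bigoplus_a\rho_{k_a}$. Then $T^*\mathbf N$ is the space of $\Gamma$-equivariant ADHM data $(B_1,B_2,I,J)$, and the moment map equation at $x=0$ reads $[B_1,B_2]+IJ=0$ \cite{KN}. Note that $V^\Gamma=0$. The next lemma is a form of a result of \cite{MOV}.

\begin{lem}\label{lem:gens}
The entries of the matrices $JB_2^lB_1^mI$ generate $\C[\fM]$.
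\end{lem}

\begin{proof}
The algebra is generated by the entries of $JwI$ and the traces $\tr(\gamma w)$, where $w$ is a word in $B_1,B_2$ and $\gamma\in\Gamma$. Let $O$ be the subalgebra in the statement. Exchanging adjacent letters of $w$ changes $JwI$ by a product of two shorter matrices of the same form. Hence all entries of all $JwI$ lie in $O$, and letters may be permuted inside traces modulo $O$.

Let $w$ be nonempty and $\gamma\ne1$. Choose coordinates on $\C^2$ in which $\gamma$ is diagonal. Moving the first letter of $w$ to the end multiplies $\tr(\gamma w)$ by an eigenvalue of $\gamma$, which is not $1$. So $\tr(\gamma w)\in O$. Finally, $\sum_\gamma\tr(\gamma w)=0$ because $V^\Gamma=0$, and therefore $\tr w\in O$.
\end{proof}

\begin{prop}\label{prop:modules}
There are finitely generated graded $R\otimes A$-modules $\cM_1,\dots,\cM_N$ with the following properties.
\begin{enumerate}
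\item[(a)] $\cM_a$ is free over $A$, and $\cM_a/\fm\cM_a=M_{k_a}$.
\item[(b)] Let $\eta_a\in H^1(U,\cO)\otimes\fm$ be the class of $\cM_a|_U$. The coefficients of $\eta_1,\dots,\eta_N$ generate $A$.
\item[(c)] There is an $R\otimes A$-linear map
\[
\varphi\colon\cM_1\otimes\dots\otimes\cM_N\to H^0(\wt S,\cO(\mu))\otimes A
\]
which is an isomorphism over $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the graded coordinate ring of the zero fiber of the moment map. Over $K[u_1,u_2]$ we have the complex $V\xrightarrow{d_0}V\oplus V\oplus W\xrightarrow{d_1}V$, where
\begin{align*}
d_0(v)&=((u_1-B_1)v,\ (u_2-B_2)v,\ Jv),\\
d_1(v',v'',w)&=-(u_2-B_2)v'+(u_1-B_1)v''+Iw.
\end{align*}
Its $\Gamma$-invariants form a complex $C^{-1}\to C^0\to C^1$ of graded $R\otimes K$-modules, free over $K$.

Modulo $K_{>0}$, the original complex is the sum of a Koszul complex and $W[u_1,u_2]$. Since $V^\Gamma=0$, the reduction of $C^\bullet$ has only middle cohomology, namely $\bigoplus_aM_{k_a}$. By the graded Nakayama lemma, $d_1$ is onto and $d_0$ is split injective over $K$. So the middle cohomology $\cH$ is a free $K$-module whose formation commutes with base change.

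By reductivity, $\cH\simeq K\otimes\bigoplus_aM_{k_a}$ as a $\Gv\times F$-equivariant $K$-module. Thus $\cH^{\Gv}$ is free over $\C[\fM]$. The torus $F$ acts trivially on $R\otimes A$, so $\cH^{\Gv}\otimes_{\C[\fM]}A$ is the direct sum of its weight spaces. These are the modules $\cM_a$, and (a) holds.

For (b), replace $K$ by $K/K_{>d}$ with $d$ large. Then $u_j-B_j$ is invertible on the chart $u_j\ne0$ of $\C^2$. On the first chart, a cohomology class has a unique representative with $v'=0$. On the second, it has a unique one with $v''=0$. In both cases the component $w$ gives a $\Gv$-invariant trivialization. The transition function is
\[
1+J(u_2-B_2)^{-1}(u_1-B_1)^{-1}I=1+\sum_{l,m\ge0}JB_2^lB_1^mI\;u_1^{-m-1}u_2^{-l-1}.
\]
Over $A$ this matrix is diagonal, and the logarithm of its $a$-th entry represents the pullback of $\eta_a$ to $\C^2\setminus0$. The monomials $u_1^{-m-1}u_2^{-l-1}$ form a basis of $H^1(\C^2\setminus0,\cO)$. So (b) follows from Lemma~\ref{lem:gens}.

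For (c), apply $\pi^*(-)/\text{torsion}$ to $C^\bullet$. By (F1), this gives a complex $\wt C^\bullet$ of vector bundles on $\wt S\times\Spec K$. Its determinant has degree
\[
\#\{a:k_a=i\}+\sum_{j\sim i}v_j-2v_i=(\mu,\alpha_i)
\]
on $E_i$, so it is $\cO(\mu)\otimes K$. No character of $\Gv$ appears, as one sees over $U$, where the copies of $\det V$ cancel.

The map $d_1$ is still onto, so its kernel is a vector bundle of rank $\operatorname{rank}\wt C^{-1}+N$. The formula
\[
s_1\wedge\dots\wedge s_N\longmapsto s_1\wedge\dots\wedge s_N\wedge\Lambda^{\rm top}d_0
\]
defines an equivariant map $\Lambda^N\cH\to H^0(\wt S,\cO(\mu))\otimes K$. Modulo $K_{>0}$, it is an isomorphism over $U$. Taking $\Gv$-invariants and changing base to $A$ gives $\varphi$.
\end{proof}

Write $R=\C[X_1,X_2,X_3]/(\mathsf f)$, and let $\Jac\subset R$ be generated by the partial derivatives of $\mathsf f$. Put
\[
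\mathsf J=\{\eta\in H^1(U,\cO):\Jac\cdot\eta=0\}.
\]
By local duality, $\dim\mathsf J=\dim R/\Jac=r$.

\begin{lem}\label{lem:jac}
Each $\eta_a$ lies in $\mathsf J\otimes\fm$.
\end{lem}

\begin{proof}
Let $\vartheta$ be the Euler derivation of $A$. Change the base of $\cM_a$ along $A\to A[\epsilon]/\epsilon^2$, $b\mapsto b+\epsilon\vartheta(b)$. By flatness, the result is an extension of $\cM_a$ by itself. Its restriction to $U$ has class $\vartheta\eta_a\in H^1(U,\cO)\otimes A$. Since $\vartheta$ is invertible on $\fm$, it suffices to show that $\Jac$ annihilates $\Ext^1_{R\otimes A}(\cM_a,\cM_a)$.

The module $M_{k_a}$ has projective dimension one over $\C[X_1,X_2,X_3]$. By flatness, so does $\cM_a$ over $A[X_1,X_2,X_3]$. Hence $\cM_a=\operatorname{coker}\phi$ for a matrix factorization $\phi\psi=\psi\phi=\mathsf f$. Differentiating, we see that $\partial_j\mathsf f$ acts on $\operatorname{coker}\phi$ as $(\partial_j\phi)\psi$. This map factors through a free $R\otimes A$-module, so it acts by zero on $\Ext^1$.
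\end{proof}

\subsection{Extension to the regular orbit}

\begin{lem}\label{lem:restrict}
Let $\omega$ be zero or minuscule. A $G$-submodule of $H^1(\cN_\reg,\cO(\omega))$ that restricts to zero on $U$ is zero.
\end{lem}

\begin{proof}
By (F3), neither $\cO(\omega)$ nor $\cO(-\omega)$ has higher direct images on $\cN$. Their direct images are Grothendieck dual to each other. So the direct image $\mathcal F$ of $\cO(\omega)$ is maximal Cohen--Macaulay.

The complement of $\cN'$ in $\cN$ has codimension at least $4$, whence $H^1(\cN',\mathcal F)=0$. For the inclusion $j\colon\cN_\reg\to\cN'$, we have $j_*\cO(\omega)=\mathcal F|_{\cN'}$. Therefore $H^1(\cN_\reg,\cO(\omega))$ embeds in $H^0(\cN',R^1j_*\cO(\omega))$.

By faithfully flat base change along $G\times S\to\cN'$, it embeds further in $\C[G]\otimes H^1(U,\cO(\omega))$. This embedding sends a class to the restrictions of its translates, and the lemma follows.
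\end{proof}

Fix $e\in\cN_\reg$. Its stabilizer is the product of the center of $G$ and a vector group $\exp\fz$ of dimension $r$. A functional on $\fz$ defines an equivariant extension of $\cO$ by $\cO$ on $\cN_\reg$. Restricting to $U$, we obtain a linear map $\tau\colon\fz^*\to H^1(U,\cO)$.

\begin{lem}\label{lem:tau}
The map $\tau$ is an isomorphism onto $\mathsf J$.
\end{lem}

\begin{proof}
The extension attached to a nonzero functional has no equivariant splitting. Since $G$ is reductive, it has no splitting at all. Its class is $G$-invariant, so $\tau$ is injective by Lemma~\ref{lem:restrict}. By dimension, it remains to show that the image lies in $\mathsf J$.

Let $f_1,\dots,f_r$ be homogeneous generators of $\C[\g]^G$, of degrees $m_j+1$. Their gradients at $e$ form a basis $\zeta_j$ of $\fz$ \cite{Kos}. Let $\tau_j$ be the images under $\tau$ of the dual basis. Choose $\mathsf h\in\g$ with $[\mathsf h,e]=e$, so that $[\mathsf h,\zeta_j]=m_j\zeta_j$.

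The subspace $\C\mathsf h\oplus\fz\subset\g$ is preserved by the stabilizer of $e$. It defines a subbundle of $\g\otimes\cO$, which is an extension of $\cO$ by the span $\cO^r$ of the gradients. Up to sign, the class of this extension on $U$ is $(m_j\tau_j)_j$. Its pushout along $\cO^r\to\g\otimes\cO$ splits, so
\[
\sum_jm_j(\partial_\xi f_j)\,\tau_j=0\qquad\text{for all }\xi\in\g.
\]

Take $\xi$ tangent to the Slodowy slice. We find that the map $R^r\to H^1(U,\cO)$ given by the $m_j\tau_j$ factors through the cokernel of the Jacobian matrix of the equations $f_j$ of $S$ in the slice. This cokernel is the module $T^1_S\simeq R/\Jac$. Since all $m_j$ are positive, $\Jac$ annihilates every $\tau_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Lemmas~\ref{lem:jac} and~\ref{lem:tau}, $\eta_a=\tau(\chi_a)$ for unique linear maps $\chi_a\colon\fz\to\fm$. Their images generate $A$, by Proposition~\ref{prop:modules}(b). Twist $\cO(\la_a)\otimes A$ by the character $\exp\chi_a$ of $\exp\fz$. This gives a $G$-equivariant line bundle $\cL_a$ on $\cN_\reg\times\Spec A$ whose restriction to $U$ is $\cM_a|_U$.

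\emph{Step 1: lifting sections.} We claim that the reduction map
\begin{equation}\label{eq:lift}
H^0(\cN_\reg,\cL_a)\longrightarrow H^0(\cN_\reg,\cO(\la_a))
\end{equation}
is onto. Let $A'\to A''$ be a surjection between quotients of $A$ with one-dimensional kernel. The obstructions to lifting sections of $\cL_a\otimes_AA''$ to $\cL_a\otimes_AA'$ form a $G$-submodule of $H^1(\cN_\reg,\cO(\la_a))$.

The module $\cM_a\otimes_AA''$ is an iterated extension of copies of the reflexive module $M_{k_a}$. So it equals its module of sections over $U$, and every section over $U$ lifts. By Lemma~\ref{lem:restrict}, the obstructions vanish. This proves the claim.

The target of \eqref{eq:lift} contains $L_a$. Choose an equivariant lift $s_a\colon L_a\to H^0(\cN_\reg,\cL_a)$. Evaluation at $e$ gives a map $L_a\to A$. Its image contains a unit and is stable under multiplication by $\chi_a(\fz)$. Hence the product of these maps is a surjection
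\begin{equation}\label{eq:surj}
L=L_1\otimes\dots\otimes L_N\twoheadrightarrow A.
\end{equation}

\emph{Step 2: poles of the product.} The map $\varphi$ shows that $\sum\eta_a=0$, so $\sum\chi_a=0$. As $\sum\la_a-\mu$ lies in the root lattice, there is a $G$-equivariant isomorphism
\[
\varphi'\colon\cL_1\otimes\dots\otimes\cL_N\simeq\cO(\mu)\otimes A
\]
on $\cN_\reg$. Over $U$, it differs from $\varphi$ by a unit of $H^0(U,\cO)\otimes A=R\otimes A$. Put
\[
s=\varphi'\circ(s_1\otimes\dots\otimes s_N)\colon L\longrightarrow H^0(\cN_\reg,\cO(\mu))\otimes A.
\]
By Proposition~\ref{prop:modules}(c), the restriction to $U$ of each section in the image of $s$ extends to $\wt S$. The image of $s$ is $G$-stable, and $G\times\wt S\to\wt\cN$ is smooth. So these sections are regular on the preimage of $\cN'$. The complement of this preimage has codimension at least two, by semismallness. Hence the sections are regular on $\wt\cN$.

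We obtain a linear map
\[
A^*\longrightarrow\Hom_G(L,H^0(\wt\cN,\cO(\mu))).
\]
It is injective, because the value of $s$ at $e$ is \eqref{eq:surj} up to a unit. By (F3), $\dim A\le\dim L[\mu]=n$.
\end{proof}

\section{Homological reverse Hikita conjecture}\label{sec:hom}

\subsection{Standard modules and freeness}
Let $z_1,\dots,z_N$ be the coordinates on $F$, and put $q_{ab}=z_a/z_b$.

The Hamiltonian reduction defining $\cA$ also quantizes $\wt\fM_\ft$, and $\cA$ maps to the global sections of that quantization. Complete along the section $p\in P$. By the equivariant formal Darboux theorem, we get a completed Weyl algebra over $\C[\ft][[\hbar]]$, with $m_{ab}(p)$ generators of weight $\varepsilon_a-\varepsilon_b$.

As in \cite[Section~5]{BLPW}, consider its Fock module, which consists of polynomials in the generators with $a<b$. The weight spaces have finite rank. Homogeneous elements of $\cA$ act with homogeneous matrix coefficients, which therefore lie in $\Lambda$. We get an $\cA$-module $\Theta_p$, free over $\Lambda$. The action on its vacuum line is a homomorphism $\ev_p\colon B^\nu(\cA)\to\Lambda$. Modulo $\hbar$, it is restriction to the section $p$.

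\begin{prop}\label{prop:free}
The algebra $B^\nu(\cA)$ is free of rank $n$ over $\Lambda$, and the maps $\ev_p$ embed it in $\Lambda^P$. Its fiber at $(x,0)$ is $\C^P$ for regular $x$. After adding a suitable element of $\Lambda$, the $a$-th component $\Phi_a$ of the quantum moment map for $F$ has image $h_a$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:bound} and the graded Nakayama lemma, $B^\nu(\cA)$ is generated by $n$ elements over $\Lambda$. Over a regular $x$, the $n$ sections give distinct points of $\fM_\ft$. So the fiber at $(x,0)$ surjects onto $\C^P$, and the image in $\Lambda^P$ has rank $n$. The first two assertions follow.

In the completed Weyl algebra, $\Phi_a$ is the symmetrized quadratic moment map plus a central element $c\in\Lambda$ of degree $2$. Thus
\begin{equation}\label{eq:vac}
\ev_p(\Phi_a)=c+\frac\hbar2\Big(\sum_{b>a}m_{ab}(p)-\sum_{b<a}m_{ab}(p)\Big).
\end{equation}
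Put $\tilde x=x+\hbar\mu/2$. The classical value of the moment map gives $c=(\tilde x,p_a-\la_a)+c'\hbar$ with $c'\in\C$.

Consider the anti-involution of $\mathcal D\otimes\C[\ft]$ that fixes $\tilde x$ and the linear functions on $T^*\mathbf N$, and negates $\hbar$. It fixes $\Phi$. The left and right ideals generated by the moment map relations have the same $\Gv$-invariants, so the anti-involution descends to $\cA$. It exchanges $B^\nu(\cA)$ and $B^{-\nu}(\cA)$.

The homomorphisms $\ev_p$ exhaust the $\Lambda$-valued characters of either algebra, and they are distinct modulo $\hbar$. So the anti-involution matches the two characters labelled by $p$. Replacing $\nu$ by $-\nu$ negates the second term of \eqref{eq:vac}, and therefore $c'=0$.

Finally, substitute \eqref{eq:m} and $\mu=\sum p_b$ in \eqref{eq:vac}. The result differs from $h_a(p)$ by a quantity independent of $p$.
\end{proof}

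We denote this shift of $\Phi_a$ by $\hat h_a\in\cA$.

\subsection{Localization of the fixed locus}
For $x\in\ft$, let $\Delta_x$ be the set of roots vanishing at $x$. Let $\beta_j$ be its simple roots for the induced positive system. Let $P_x$ be the set of tuples $p$ of $\Delta_x$-dominant weights $p_a\in\sW\la_a$ such that
\[
\sum_ap_a-\mu=\sum_jv'_j\beta_j,\qquad v'_j\in\Z_{\ge0}.
\]
Such a tuple defines a \emph{local theory}. Its quiver is the Dynkin diagram of $\Delta_x$, its dimension vector is $(v'_j)$, and the framing line $a$ is attached to $j$ when $(p_a,\beta_j)=1$. On each connected component, these are data of the kind fixed in Section~\ref{sec:notation}.

\begin{lem}\label{lem:local}
The points of $\fM_\ft^F$ over $x$ are indexed by $P_x$, and the $a$-th component of the moment map for $F$ has value $(x,p_a-\la_a)$ at $p$.

The formal neighborhood of $p$ in $\fM_\ft^F$ is isomorphic, over $\ft$, to the formal neighborhood of the origin in the deformed fixed locus of the local theory, pulled back by the $\beta_j$. This isomorphism matches the moment maps for $F$ up to functions on $\ft$.
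\end{lem}

\begin{proof}
We use the description of points by semisimple modules, and the criterion for existence of simple modules in \cite[Theorem~1.2]{CB}. The dimension vector of a simple module is a root. A real root occurs exactly when it satisfies the trace condition and is not a sum of several positive roots that do. The simple module is then unique. In particular, the unframed simple modules have dimension vectors $\beta_j$.

At an $F$-fixed point, the framed simple summand is graded by $F$. So it is assembled from simple modules with one framing line each. The module on line $a$ has some dimension vector $\la_a-p_a$.

For the quiver with this single framing, the condition of being a root says that $(p_a,p_a)\le(\la_a,\la_a)$, that is, $p_a\in\sW\la_a$. These roots are real. Such a root has no decomposition as above exactly when $p_a$ is $\Delta_x$-dominant. This gives the indexing, and the trace of the moment map equation gives the stated value.

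Now apply the formal symplectic slice theorem \cite[Theorem~5.1]{Kno} to $\Gv\times F$ along the corresponding closed orbit. The character of the symplectic normal space shows that it is the direct sum of the doubled representation of the local theory and a space on which only $F$ acts. In the latter, weight zero has multiplicity
\[
\sum_a\big((\la_a,\la_a)-(p_a,p_a)\big)=0.
\]
So this summand does not contribute to the fixed locus. The slice theorem respects moment maps, and the remaining claims follow.
\end{proof}

\begin{cor}\label{cor:wall}
If $x$ is a general point of a wall, the $\hat h_a$ generate the fiber of $B^\nu(\cA)$ at $(x,0)$.
\end{cor}

\begin{proof}
The values $(x,p_a)$ separate the elements of $P_x$. Each local theory has one vertex. Its algebra of functions is generated by the entries of $JI$, and on the fixed locus only the diagonal entries survive. These are the components of the moment map.
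\end{proof}

\subsection{Proof of the conjecture}

\begin{thm}\label{thm:homological}
The images of $B^\nu(\cA)$ and $H$ in $\Lambda^P$ coincide. Hence $B^\nu(\cA)\simeq H^*_{T\times\C^\times}(\wt\cW)$ as graded $\Lambda$-algebras, with $\hat h_a\mapsto h_a$.
\end{thm}

\begin{proof}
Let $H'$ be the image of $B^\nu(\cA)$. For regular $x$, both $H$ and $H'$ agree with $\Lambda^P$ near $(x,0)$. For a general point $x$ of a wall, both agree near $(x,0)$ with the subalgebra generated by the $h_a$. Here we use Propositions~\ref{prop:H} and~\ref{prop:free}, Corollary~\ref{cor:wall}, and Nakayama's lemma.

Suppose that $(H+H')/H\ne0$. It is a submodule of the torsion module $\Lambda^P/H$, which has projective dimension at most one. Its support is therefore a conical hypersurface in $\Spec\Lambda$. This hypersurface meets $\{\hbar=0\}$ in a set of dimension at least $r-1$. Such a set contains a regular point or a general point of a wall, which is a contradiction.

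Thus $H'\subset H$. The same argument gives $H\subset H'$.
\end{proof}

Setting $\hbar=0$, and then $x=0$, we obtain the rest of Theorem~\ref{A}.

\begin{cor}\label{cor:O}
Let $\cA_x$ be the specialization of $\cA$ at $(x,1)$, for any $x\in\ft$. The simple objects of its category $\cO$ are indexed by $P/\!\sim$. Here $p\sim p'$ if, for every $a$, the pairs $(y_a(p),p_a)$ and $(y_a(p'),p'_a)$ are $\sW$-conjugate.
\end{cor}

\begin{proof}
Taking highest weight spaces identifies the simple objects with the simple modules over $B^\nu(\cA_x)$. Apply Theorem~\ref{thm:homological} and Proposition~\ref{prop:H}(b).
\end{proof}

\section{K-theoretic reverse Hikita conjecture}\label{sec:K}

\subsection{Multiplicative quiver varieties}
Order the arrows of the doubled framed quiver. For an arrow $y$, let $y^*$ be the opposite arrow. Put $\epsilon(y)=1$ if $y$ belongs to $\mathbf N$, and $\epsilon(y)=-1$ otherwise. On the open subset of $T^*\mathbf N\times T$ where all $1+yy^*$ are invertible, impose the equations
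\[
\prod_{y\text{ ending at }i}(1+yy^*)^{\epsilon(y)}=\alpha_i(t),\qquad i\in Q_0 .
\]
The affine quotient by $\Gv$ is $\fM_T^\times$ \cite{CBS}. If $I_a,J_a$ are the arrows at the framing line $a$, put $\ell_a=1+J_aI_a$.

For $t\in T$, let $\Delta_t=\{\beta:\beta(t)=1\}$. Define $P_t$ and the local theories as before.

\begin{lem}\label{lem:localK}
The points of $(\fM_T^\times)^F$ over $t$ are indexed by $P_t$, and $\ell_a(p)=t^{\la_a-p_a}$. In logarithmic coordinates on $T$, their formal neighborhoods have the description given in Lemma~\ref{lem:local}. The functions $\log\ell_a$ play the role of the moment map for $F$, up to sign.
\end{lem}

\begin{proof}
The facts about simple modules used above also hold here, with determinants in place of traces; see \cite{CBS}, in particular Theorem~1.9. This gives the indexing and the values of $\ell_a$.

The products in the defining equations, together with the $\ell_a^{-1}$, form the moment map of a quasi-Hamiltonian $\Gv\times F$-space \cite{VdB}. Along the orbit in question this map has a central value. Divide by that value and take the logarithm. The formal neighborhood of the orbit becomes an ordinary Hamiltonian space \cite[Remark~3.2]{AMM}.

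The slice theorem uses only this formal neighborhood, and the normal space has the same character as before. So the proof of Lemma~\ref{lem:local} applies.
\end{proof}

\subsection{K-theoretic conjecture from the homological one}

\begin{thm}\label{thm:K}
There is an isomorphism of $\C[T]$-algebras $\C[(\fM_T^\times)^F]\simeq K^T(\wt\cW)\otimes\C$. It sends $\ell_a$ to the class of a line bundle with weight $t^{\la_a-p_a}$ at $p$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:homological} to the local theories of Lemma~\ref{lem:localK}. We see that $(\fM_T^\times)^F$ is flat over $T$. Moreover, the length of its fiber at $p\in P_t$ is the number of $p'\in P$ such that each $p'_a$ is conjugate to $p_a$ under the Weyl group of $\Delta_t$. So every fiber has total length $n$.

A separated, flat, quasi-finite morphism with fibers of constant length is finite. Hence $\C[(\fM^\times_T)^F]$ is a projective $\C[T]$-module of rank $n$. The generic fiber is split by the values of the $\ell_a$. By integrality, the algebra embeds in $\C[T]^P$. The embedding is an isomorphism over the locus $\Delta_t=\emptyset$, where the algebra is \'etale.

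The variety $\wt\cW$ is filtered by affine cells. So $K^T(\wt\cW)\otimes\C$ is also a free submodule of rank $n$ in $\C[T]^P$. Its fiber at $t$ is $K(\wt\cW^t)\otimes\C\simeq H^*(\wt\cW^t)$ \cite[Chapter~5]{CG}. This is $\C^P$ if $\Delta_t=\emptyset$.

Ratios of the determinant line bundles at consecutive steps of $Y$, suitably linearized, have weights $t^{\la_a-p_a}$. Their nonequivariant Chern classes are $-h_a$. If $t$ is general on a divisor $\beta(t)=1$, these bundles generate the fiber at $t$, by the proof of Proposition~\ref{prop:H}(c). On the quiver side the $\ell_a$ generate that fiber, by the proof of Corollary~\ref{cor:wall}.

The two projective submodules of $\C[T]^P$ thus agree in codimension one. So they are equal.
\end{proof}

\section{Quantum reverse Hikita conjecture}\label{sec:quantum}

\subsection{Statement of the conjecture}
Put
\[
\sS=\C[q_{12},\dots,q_{N-1,N}][(1-q_{ab})^{-1}:a<b].
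\]
When all $v_i$ are positive, the $\varepsilon_a-\varepsilon_b$ are the equivariant roots in the sense of \cite{KMP}. The general case is a product of such cases.

Following \cite{KMP}, the \emph{$D$-module of graded traces} $\sM$ is the quotient of $\sS\otimes\cA^F$ by the $\sS$-span of the elements
\[
1\otimes fg-z^\chi\otimes gf.
\]
Here $f$ and $g$ have weights $\chi$ and $-\chi$, and $\chi$ is a nonnegative combination of the $\varepsilon_a-\varepsilon_b$ with $a<b$. It carries the operators $\nabla_a=\hbar z_a\partial_{z_a}+\hat h_a$.

On the Coulomb side, count a curve of class $d$ with weight $\prod z_a^{\langle h_a,d\rangle}$. We make the usual change of signs of these variables by the canonical theta characteristic. The \emph{specialized quantum $D$-module} is $\sQ=\sS\otimes H$, with operators $\nabla_a=\hbar z_a\partial_{z_a}+h_a\star$, where $\star$ is the quantum product. Thus the parameter of the connection is set equal to the weight $\hbar$ of the symplectic form.

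\begin{thm}\label{thm:quantum}
There is an isomorphism $\sM\simeq\sQ$ of graded $\sS\otimes\Lambda$-modules which commutes with all $\nabla_a$ and sends $1$ to $1$.
\end{thm}

\subsection{Solutions of the two $D$-modules}
Write $z^{h(p)/\hbar}=\prod_az_a^{h_a(p)/\hbar}$, and let $q$ stand for the variables $q_{a,a+1}$. The trace $f\mapsto\tr(fz^{\hat h/\hbar})$ on $\Theta_p$ defines a map
\[
\tr_p\colon\sM\to z^{h(p)/\hbar}\Lambda[[q]]
\]
that takes $\nabla_a$ to $\hbar z_a\partial_{z_a}$. Its leading term is $\ev_p$, and
\begin{equation}\label{eq:char}
\tr_p(1)=z^{h(p)/\hbar}\prod_{a<b}(1-q_{ab})^{-m_{ab}(p)}.
\end{equation}

Modulo $\hbar$, the relations of $\sM$ read $(1-z^\chi)fg=0$. A weight zero monomial in the generators of $\C[\fM_\ft]$ that has a factor of nonzero weight has a factor of weight $\varepsilon_a-\varepsilon_b$ with $a<b$. Hence
\begin{equation}\label{eq:modh}
\sM/\hbar\sM=\sS\otimes\C[\fM_\ft^F].
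\end{equation}
By Theorem~\ref{thm:bound}, $\sM$ has $n$ generators over $\sS\otimes\Lambda$. The maps $\tr_p$ are independent, so $\sM$ is free of rank $n$ and these maps are jointly injective.

The exponents $h(p)/\hbar$ do not differ by integer vectors. So there are unique maps
\[
\mathcal J_p\colon\sQ\to z^{h(p)/\hbar}\Frac(\Lambda)[[q]]
\]
that are $\sS\otimes\Lambda$-linear, take $\nabla_a$ to $\hbar z_a\partial_{z_a}$, and have restriction to $p$ as leading term. They too are jointly injective.

Let $\Stab(p)$ be the stable envelopes \cite{MO} for the chamber in which negative roots attract. Put $\Inv(p_a)=\{\beta>0:(\beta,p_a)=-1\}$. The attracting weights of $\wt\cW$ at $p$ are $-\beta(y_a(p))$ with $\beta\in\Inv(p_a)$. Symplectically dual tangent weights add up to $-\hbar$, so
\begin{equation}\label{eq:diag}
\Stab(p)|_p=\pm\prod_a\prod_{\beta\in\Inv(p_a)}\big(\beta(y_a(p))-\hbar\big).
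\end{equation}
The other restrictions of $\Stab(p)$ are divisible by $\hbar$.

Give $L_a$ the weight basis in which the Chevalley generators have entries $0$ and $1$. This gives $L[\mu]$ a basis indexed by $P$. Let $\Omega$ be the Casimir tensor, and choose root vectors with $(e_\beta,f_\beta)=1$. In our normalization, Danilenko's computation reads as follows.

\begin{thm}[\cite{Dan1,Dan2}]\label{thm:Dan}
For suitable signs of the stable envelopes, $h_a\star\Stab(p)=\sum_{p'}(\mathsf H_a)_{pp'}\Stab(p')$, where $\mathsf H_a$ is the operator on $L[\mu]$ given by
\begin{align*}
\mathsf H_a={}&x^{(a)}+\hbar\sum_{b<a}\Omega^{ab}-\hbar\sum_{b\ne a}\sum_{\beta>0}f_\beta^{(a)}e_\beta^{(b)}\\
&+\hbar\sum_{b<c}(\delta_{ab}-\delta_{ac})\frac{q_{bc}}{1-q_{bc}}\big((\la_b,\la_c)-\Omega^{bc}\big).
\end{align*}
\end{thm}

Thus the vector $(\mathcal J_p(\Stab(p')))_{p'}$ solves $\hbar z_a\partial_{z_a}\psi=\mathsf H_a\psi$.

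We recall the relation of this system to the rational KZ equation. Set $\hbar=1$, and take $x$ generic. Let $\mathbb M(y)$ be the Verma module of highest weight $y-\rho$, where $\rho$ is the Weyl vector. Singular vectors of weight $x-\rho+\mu$ in $\mathbb M(x)\otimes L$ are identified with $L[\mu]$ by taking the coefficient of the highest vector of $\mathbb M(x)$.

Number the Verma factor by $0$, and put $z_0=0$. Under this identification,
\[
\Omega^{0a}=x^{(a)}-(\rho,\la_a)-\sum_{b\ne0,a}\sum_{\beta>0}f^{(a)}_\beta e^{(b)}_\beta.
\]
So the solutions of our system are exactly the functions
\begin{equation}\label{eq:gauge}
\psi=\prod_az_a^{(\rho,\la_a)}\prod_{1\le a<b}(1-q_{ab})^{-(\la_a,\la_b)}\cdot\Psi,
\end{equation}
where $\Psi$ takes values in these singular vectors and satisfies
\begin{equation}\label{eq:KZ}
\partial_{z_a}\Psi=\sum_{0\le b\le N,\ b\ne a}\frac{\Omega^{ab}}{z_a-z_b}\Psi .
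\end{equation}

\subsection{The unit class and the Whittaker functional}
Let $\mathrm{Wh}$ be the functional on a Verma module that equals $1$ on every monomial in the $f_i$ applied to the highest vector. Let $\mathsf w$ be its tensor product with the highest weight coordinates of $L_1,\dots,L_N$. We regard $\mathsf w$ as a functional on $L[\mu]$.

\begin{lem}\label{lem:unit}
Up to an overall sign, $\sum_p\mathsf w_p\Stab(p)=1$.
\end{lem}

\begin{proof}
Call the left side $\mathsf u$. We first show that each restriction $\mathsf u|_p$ is $\pm1$.

Let $\gamma\in\sW\la_a$. Take the singular vector in $\mathbb M(y)\otimes L_a$ whose leading coefficient is the basis vector of weight $\gamma$. Apply $\mathrm{Wh}\otimes1$ to it, obtaining $u\in L_a$. Evaluating the Casimir element on the Verma factor gives
\[
\big(|y+\gamma-\gamma'|^2-|y|^2\big)u_{\gamma'}=2\Big(\sum_ie_iu\Big)_{\gamma'}.
\]
Since $|\gamma'|=|\gamma|$, the coefficient on the left is $-2(y+\gamma,\gamma'-\gamma)$. Therefore
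\[
u_{\la_a}=\pm\sum\prod_{j\ge1}\frac1{(y+\gamma,\gamma_j-\gamma)}
=\pm\prod_{\beta\in\Inv(\gamma)}\frac1{\beta(y)-1}.
\]
The sum is over chains of weights $\gamma=\gamma_0,\gamma_1,\dots,\la_a$ whose steps are simple roots. The second equality is the colored hook formula \cite{Nkd}.

Compose the corresponding intertwiners $\mathbb M(y_a(p)+p_a)\to\mathbb M(y_a(p))\otimes L_a$. We get a singular vector whose $p$-th coordinate is $1$. It is an eigenvector of the $\mathsf H_a|_{q=0}$ with eigenvalues $h_a(p)$. So its coordinates are $\Stab(p')|_p/\Stab(p)|_p$.

The highest coordinate of $L_a$ vanishes on the images of the $f_i$. Hence each intertwiner pulls back the product of $\mathrm{Wh}$ and this coordinate to $u_{\la_a}\mathrm{Wh}$. The value of $\mathsf w$ on our vector is thus the product of the numbers $u_{\la_a}$. By \eqref{eq:diag}, $\mathsf u|_p=\pm1$.

It remains to compare the signs. The coordinate vectors of both $\mathsf u$ and $1$ in the stable basis lie in the eigenspace of $\Omega^{ab}$ with the largest eigenvalue $(\la_a,\la_b)$. For $\mathsf u$ this follows from its definition, and for $1$ from $h_a\star1=h_a$. Restore $\hbar$ by homogeneity and set $\hbar=0$. Both vectors then have coordinates
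\[
\pm\prod_c\prod_{\beta\in\Inv(p_c)}\beta(x)^{-1}.
\]

Suppose that $(\beta,p_a)=1=-(\beta,p_b)$, and let $p'$ be obtained by replacing $(p_a,p_b)$ by $(p_a-\beta,p_b+\beta)$. Fix the other entries, divide by their common contribution, and take the residue along $\beta(x)=0$. The residue is nonzero at $p$ and $p'$. It lies in
\[
E=(\C^2\otimes L'_a)\otimes(\C^2\otimes L'_b),
\]
where $\C^2\otimes L_c'$ is the sum of the two-dimensional submodules of $L_c$ for the $\mathfrak{sl}_2$ attached to $\beta$.

Restrict the symmetric operator $\Omega$ to $E$ and project back to $E$. The result is the sum of the Casimir tensor on $\C^2\otimes\C^2$ and an operator on $L'_a\otimes L'_b$. Indeed, the terms for roots pairing with $\beta$ to $\pm1$ project to zero. A vector of $E$ with the largest eigenvalue of $\Omega$ must therefore lie in $\mathrm{Sym}^2\C^2\otimes L'_a\otimes L'_b$.

This determines the relative sign of the coordinates at $p$ and $p'$, so $\mathsf u|_p=\mathsf u|_{p'}$. Two fixed points joined by an invariant curve differ by a sequence of such moves. The central fiber of $\wt\cW$ is connected and projective, so these curves connect all fixed points. Hence the sign is constant.
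\end{proof}

\begin{prop}\label{prop:J}
We have $\mathcal J_p(1)=\tr_p(1)$. Moreover, $\mathcal J_p(\Stab(p'))\in z^{h(p)/\hbar}\Lambda[[q]]$ for all $p'$.
\end{prop}

\begin{proof}
Set $\hbar=1$ and $\la_0=x-\rho$. Take $\sum v_i$ variables $t_j$, each colored by a simple root $\alpha(j)$, with $v_i$ variables of color $\alpha_i$. Put
\begin{align*}
\Xi&=\prod_{0\le a<b}(z_b-z_a)^{(\la_a,\la_b)}\prod_{j,\ a\ge0}(t_j-z_a)^{-(\alpha(j),\la_a)}\prod_{j<l}(t_j-t_l)^{(\alpha(j),\alpha(l))},\\
\Upsilon&=\sum\bigotimes_{a=0}^N\frac{f_{\alpha(j_1)}\cdots f_{\alpha(j_m)}\mathsf v_a}{(t_{j_1}-t_{j_2})\cdots(t_{j_m}-z_a)} .
\end{align*}
Here the $\mathsf v_a$ are the highest vectors, and the sum is over distributions of the indices into $N+1$ ordered lists. By \cite{SV}, the integral of $\Xi\Upsilon\,dt$ over a flat family of closed cycles is a singular vector and solves \eqref{eq:KZ}.

For each $a\ge1$, choose a chain of weights from $\la_a$ down to $p_a$ whose steps are simple roots. Assign to the steps distinct variables of the matching colors. Let these variables run over small circles about $z_a$, with radii increasing along the chain. The integrand is single-valued on the resulting torus. Let $\psi^p$ be the integral, divided by $(2\pi\sqrt{-1})^{\sum v_i}$ and multiplied by the factor in \eqref{eq:gauge}.

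The sum of $1/((t_{j_1}-t_{j_2})\cdots t_{j_m})$ over all orderings is $1/\prod t_j$. So $\mathsf w(\Upsilon)=1/\prod t_j$. We compute $\mathsf w(\psi^p)$ by residues, starting from the smallest circles.

At each stage the only enclosed pole is at $z_a$. Its order is the pairing of the current weight in the chain with the next simple root, which is $1$. Taking the residue replaces the current weight by the next one in $\Xi$. In the end,
\[
\mathsf w(\psi^p)=\pm\prod_az_a^{(x,p_a)}\prod_{1\le a<b}(z_b-z_a)^{(p_a,p_b)}(1-q_{ab})^{-(\la_a,\la_b)}=\pm\tr_p(1).
\]

All coordinates of $\psi^p$ are $\prod z_a^{(x,p_a)}$ times rational functions of $z$. So $\psi^p$ is proportional to $(\mathcal J_p(\Stab(p')))_{p'}$. By Lemma~\ref{lem:unit} and the last formula, the factor is $\pm1$ and $\mathcal J_p(1)=\tr_p(1)$.

Finally, $\Upsilon$ raises the total order of the poles by at most $\sum v_i$. So the residues involve derivatives of $\prod t_j^{-(\alpha(j),x)}$ of total order at most $\sum v_i$. The coefficients of $\psi^p$ are thus polynomials in $x$ of degree at most $\sum v_i$. This is the polynomial degree of the stable envelopes, so restoring $\hbar$ by homogeneity gives elements of $\Lambda$.
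\end{proof}

\subsection{Comparison of the lattices}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
The maps $\tr_p$ and $\mathcal J_p$ embed $\sM$ and $\sQ$ in the same module, compatibly with the $\nabla_a$. By Proposition~\ref{prop:J}, they identify the submodules generated by $1$ under these operators.

Modulo $\hbar$, both $\sM$ and $\sQ$ are $\sS\otimes H/\hbar H$, with $\nabla_a$ acting by $h_a$; see \eqref{eq:modh} and Theorem~\ref{thm:homological}. Let $\Sigma\subset\ft$ be the closed set where the $h_a$ do not generate the fiber of $H/\hbar H$. By Proposition~\ref{prop:H}(c), it contains no wall.

For $x\notin\Sigma$ and any $q$, the element $1$ generates both $\sM$ and $\sQ$ near $(x,0,q)$. So the two embeddings determine a graded rational isomorphism $g\colon\sM\dashrightarrow\sQ$ of free modules, which is regular and invertible at all these points.

Suppose that $g$ or $g^{-1}$ has a pole along an irreducible divisor. This divisor is stable under scaling of $(x,\hbar)$. So it meets $\{\hbar=0\}$ in a nonempty set of codimension at most one there. That set lies in $\Sigma\times\Spec\sS$, so it contains $\Sigma'\times\Spec\sS$ for an irreducible hypersurface $\Sigma'\subset\Sigma$. Since $\Sigma'$ is not a wall, the divisor contains a point $(x,0,0)$ with $x$ regular.

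At this point the stable envelopes form a basis of $\sQ$, by \eqref{eq:diag}. Remove the factors $z^{h(p)/\hbar}$. The matrices of $(\tr_p)$ and $(\mathcal J_p)$ then have entries in the completed local ring, the second by Proposition~\ref{prop:J}. Both are invertible there, by Propositions~\ref{prop:free} and~\ref{prop:H}(c). So $g$ is regular and invertible at this point, a contradiction.
\end{proof}

\end{document}
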